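\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}\nc{\F}{\mathbb F}\nc{\cO}{\mathcal O}\nc{\cK}{\mathcal K}\nc{\cA}{\mathcal A}
\nc{\fg}{\mathfrak g}\nc{\fk}{\mathfrak k}\nc{\fh}{\mathfrak h}\nc{\fa}{\mathfrak a}\nc{\fs}{\mathfrak s}
\nc{\hg}{\widehat{\fg}_c}\nc{\cg}{\check{\fg}}\nc{\cG}{\check G}\nc{\pa}{\partial}
\nc{\GL}{\mathrm{GL}}\nc{\SO}{\mathrm{SO}}\nc{\Sp}{\mathrm{Sp}}\nc{\so}{\mathfrak{so}}
\nc{\ord}{\on{ord}}\nc{\Res}{\on{Res}}\nc{\Irr}{\on{Irr}}\nc{\Ann}{\on{Ann}}\nc{\Supp}{\on{Supp}}
\nc{\Spec}{\on{Spec}}\nc{\Sym}{\on{Sym}}\nc{\Ind}{\on{Ind}}\nc{\Op}{\on{Op}}\nc{\Pf}{\on{Pf}}
\nc{\wt}{\on{wt}}\nc{\Cond}{\on{Cond}}\nc{\cat}{\hg\text{-mod}_\chi}

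\begin{document}
\title{Conductors in the local geometric Langlands correspondence for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour showed that the conductor of a critical level categorical representation of the loop group of $\GL_n$ is at least the irregularity of the corresponding connection, and asked about other groups. We prove that for every split orthogonal or symplectic group, and for every oper, the conductor equals the Artin conductor of the connection. For $\SO_{2n+1}$ this is the geometric form of the conductor formula in Gross's paramodular conjecture. For $\GL_n$ we treat all congruence subgroups indexed by partitions: an equivariant object exists exactly when the partition dominates a polygon formed from the slopes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Arithmetic newforms}
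By the work of Casselman \cite{Cas} and of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}, the Artin conductor attached to a generic representation of $p$-adic $\GL_n$ is the least $m$ for which a certain subgroup $K_m$ has a fixed vector. Gross \cite{Gr} conjectured the same for $\SO_{2n+1}$ and its paramodular subgroups. See \cite{RS} for $n=2$, and \cite{Ts,Ch1,Ch2} for work in general rank. For $\GL_n$, Atobe, Kondo and Yasuda \cite{AKY} enlarged the family $K_m$ to one indexed by partitions.

\subsection{Dictionary for geometrisation}
Frenkel and Gaitsgory \cite{FG1} attach to an oper $\chi$ on the punctured disk the category $\cat$ of smooth critical level modules with central character $\chi$. For $\GL_n$, Kamgarpour \cite{Ka} defined the conductor of this category and proved that
\[
\Cond(\cat)\geq \Irr(\nabla_\chi),
\]
where $\nabla_\chi$ is the underlying connection. He left open whether the conductor is finite, what should replace the Artin conductor, and what happens for other groups, mentioning $\SO_{2n+1}$ in particular. We use the following dictionary, in which $h^0$ is the dimension of the space of horizontal sections.
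\[
\begin{tabular}{|c|c|}\hline
\textbf{Number theory}&\textbf{Geometry}\\\hline
Inertia invariants&Horizontal sections\\\hline
Artin conductor&$a(\nabla):=\Irr(\nabla)+\on{rank}(\nabla)-h^0(\nabla)$\\\hline
$K_m$-fixed vector&$K_m$-equivariant module\\\hline
\end{tabular}
\]
The number $a(\nabla)$ is classical. It is the total dimension of the vanishing cycles of the middle extension of $\nabla$.

\subsection{Rough version of our main result}
\begin{thm}
Let $G$ be $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$. For every oper $\chi$,
\[
\boxed{\begin{matrix}\text{conductor of the categorical}\\ \text{representation }\cat\end{matrix}}
\ =\
\boxed{\begin{matrix}\text{Artin conductor of $\chi$ in the}\\ \text{standard representation of }\cG.\end{matrix}}
\]
\end{thm}
The precise statement is Theorem \ref{t:main}. The same method decides, for every subgroup of \cite{AKY} and every $\GL_n$-oper, whether there is an equivariant object (Theorem \ref{t:gl}). The one-row case of that theorem contains Kamgarpour's inequality.

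\subsection{Concluding remarks}
Besides \cite{Ka}, the closest geometric results are the description of the unramified case in \cite{FG2}, the depth inequality of \cite{CK}, and the computations of central supports for particular wild types in \cite{Zhu,Yi}.

Several of our tools are borrowed. Studying the centre through its symbols and through jet schemes goes back to \cite{BD,EF}. The centre with colliding points is studied in \cite{FLMM,CM}. Lemma \ref{l:semi} is a variant of the semicontinuity of irregularity due to Deligne and Malgrange.

Our theorems concern existence. We do not prove uniqueness of the irreducible equivariant object at the least level, and we do not treat exceptional groups.

\subsection{Organisation of the text}
The results are formulated in \S\ref{s:form}. In \S\ref{s:hitchin} we prove flatness of a local Hitchin map, and in \S\ref{s:fam} we use it to specialise modules when points collide. In \S\ref{s:basic} we treat the smallest levels. In \S\ref{s:unfold} we break an arbitrary singularity into simple ones and finish the proofs.

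\section{Formulation of the main result}\label{s:form}
Put $\cO=\C[\![t]\!]$, $\cK=\C(\!(t)\!)$ and $\pa=d/dt$. \emph{Regular} means having coefficients in $\cO$. The group $G$ is $\GL_n$, $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$ (with $n\ge2$ in the last case). Its dual $\cG$ is $\GL_n$, $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$. In standard coordinates on weights and coweights, put $\omega=(1,\dots,1)$ and $\varpi=(1,0,\dots,0)$.

\subsection{Meromorphic connections}
Let $\nabla=\pa+A$ be a connection on $\cK^N$, with slopes $s_1\geq\dots\geq s_N\ge0$ and $\Irr=\sum s_i$. We use the following standard facts \cite{De,Ma}.
\begin{enumerate}
\item[(C1)] The kernel and cokernel of $\nabla$ both have dimension $h^0$. The residue pairing makes the cokernel dual to the horizontal sections of the dual connection.
\item[(C2)] If $E,E'$ are lattices with $\nabla E\subset E'$, then $\nabla E$ contains a lattice, and
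\[\on{index}(\nabla:E\to E')+\dim(E':E)=\Irr+N.\]
Here $\dim(E':E)$ is the relative dimension.
\item[(C3)] Give $t^{-i}\pa^j$ weight $i+j$, and let $\wt(L)$ be the largest weight occurring in an operator $L$. If $L=\pa^N+\sum b_i\pa^{N-i}$ kills a cyclic vector, then $\wt(L)=\Irr+N$ and $-\ord b_i\leq i+s_1+\dots+s_i$.
\item[(C4)] A regular singular connection is isomorphic to $\pa+Y/t$, with $Y$ constant of rank $a(\nabla)$. If $A$ takes values in the Lie algebra of a unipotent group, the gauge transformation can be taken in that group.
\end{enumerate}
The \emph{pole length} of $A$ is the length of $(\cO^N+A\cO^N)/\cO^N$. It equals the largest pole order of a minor of $A$, counting the empty minor $1$.

\begin{lem}\label{l:artin}
The number $a(\nabla)$ is at most the pole length of $A$. It is even if $A\in\so_N(\cK)$.
\end{lem}
\begin{proof}
Apply (C2) to $E=\cO^N$ and $E'=E+AE$, and note that the index is at most $h^0$. For the second claim take $E=t^{-j}\cO^N$, with $j$ so large that $E\supset\ker\nabla$ and $\nabla E\supset t^j\cO^N$. Then (C2) gives $\dim(\nabla E:E)=a(\nabla)$. The alternating form $\Res(\nabla v,w)$ on $E$ therefore has rank $\dim(\nabla E/t^j\cO^N)=a(\nabla)+2jN$.
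\end{proof}

\subsection{Opers}
For $\GL_n$, an oper $\chi$ is an operator $L=\pa^n+v_1\pa^{n-1}+\dots+v_n$ over $\cK$, and $\nabla_\chi=\cK\langle\pa\rangle/\cK\langle\pa\rangle L$.

\subsubsection{Oper matrices}
For the other groups, let $W$ be the standard representation of $\cG$, so that $\cg$ is $\Sym^2W$ or $\bigwedge^2W$. It has a basis of hyperbolic pairs $e_{\pm1},\dots,e_{\pm n}$, together with a unit vector $e_0$ for $\SO_{2n+1}$. For $\SO_{2n}$, let $e_0,e_0'$ be an orthonormal basis of the plane spanned by $e_{\pm n}$, and regard $\SO_{2n-1}$ as the stabiliser of $e_0'$. We use the same names in the standard representation of $G$. Give $W$ and $\cg$ their principal gradings, with $e_1$ in top degree, and let $f_i$ be the negative simple root vectors.

An \emph{oper matrix} is an element $A\in\cg_{\geq-1}\otimes\cK$ whose coefficients $\phi_i$ along the $f_i$ are all nonzero. An oper is a class of operators $\pa+A$ under gauge transformations by the Borel subgroup of the adjoint group. The \emph{parity} $\eta(A)\in\mathbb Z/2$ is $\ord\phi_n$ for $\cG=\Sp_{2n}$, it is $\ord(\phi_{n-1}\phi_n)$ for $\SO_{2n}$, and it is $0$ for $\SO_{2n+1}$. The oper and the parity together determine the $\check B(\cK)$-gauge class of $A$. We let $\nabla_\chi$ be the connection on $W\otimes\cK$ given by a matrix of parity $0$.

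\subsubsection{Normal forms}
Fix $q\in\cK^\times$. For $\cG=\Sp_{2n}$ we only require $q^2\in\cK^\times$. By \cite{DS}, each oper has a unique matrix of the form
\begin{equation}\label{e:A}
A_q=\begin{cases}
\sum_{i<n}f_i+q^{-2}f_n+\sum_i v_ie_i^2,&\cG=\Sp_{2n},\\
\sum_{i<n}(f_i+v_i\,e_i\wedge e_{i+1})+q^{-1}(f_n+v_n\,e_n\wedge e_0),&\cG=\SO_{2n+1},\\
A_q^{\SO_{2n-1}}+v_n\,e_1\wedge e_0',&\cG=\SO_{2n}.
\end{cases}
\end{equation}
The coefficient of $q^{-2}$ has rank one, and that of $q^{-1}$ has rank two. Normalise the root vectors suitably and eliminate all basis vectors but $e_1$. The relation satisfied by $e_1$ is then, respectively,
\begin{equation}\label{e:D}
D_q=\begin{cases}
\pa^nq^2\pa^n+\sum_i\pm\pa^{i-1}v_i\pa^{i-1},\\
\pa^nq\pa q\pa^n+\sum_i\pm\pa^{i-1}(v_i\pa+\pa v_i)\pa^{i-1},\\
D_q^{\SO_{2n-1}}\pm v_n\pa^{-1}v_n.
\end{cases}
\end{equation}
The operator $L=q^{-1}D_qq^{-1}$ does not depend on $q$. The vector $e_1$ is cyclic unless $\cG=\SO_{2n}$ and $v_n=0$, in which case it generates $(e_0')^\perp$. The \emph{coordinates} of the oper are the $v_i$ for $q=1$.

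The \emph{Miura oper} of $h=(h_1,\dots,h_n)\in\fh^*\otimes\cK$ is $\pa+\sum f_i+h$. For $\GL_n$ its operator is $(\pa-h_n)\cdots(\pa-h_1)$. In the three cases above it is \cite{DS}
\begin{equation}\label{e:miura}
L=(\pa+h_1)\cdots(\pa+h_n)\,\pa^{\epsilon}\,(\pa-h_n)\cdots(\pa-h_1),\qquad\epsilon=0,\ 1,\ -1.
\end{equation}

\subsection{The centre and Weyl modules}\label{ss:FF}
Let $\hg$ be the central extension of $\fg(\cK)$ with cocycle $\Res\kappa_c(dX,Y)$, where $\kappa_c$ is $-\frac12$ times the Killing form. All modules are smooth, and the central element acts as $1$.

The Feigin--Frenkel theorem \cite{FF,Fr} identifies the centre $Z$ of the completed enveloping algebra with the functions on opers. There are Segal--Sugawara vectors $S_i$ such that $S_i(\varphi):=\Res\varphi(z)S_i(z)$ corresponds to the function $\Res\varphi v_i$. Up to a nonzero scalar, the symbol $P_i$ of $S_i$ is the corresponding coefficient of the characteristic polynomial, or the Pfaffian. Let $d_i=\deg P_i$. On a Wakimoto module with Heisenberg field $b(z)$, the centre acts by the Miura oper of $-b$ \cite[Ch.~8]{Fr}. The group $G(\cK)$ acts trivially on $Z$ \cite[\S3.7]{BD}. For a module $M$, let $\Supp M$ be the set of opers on which $\Ann_ZM$ vanishes.

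For a dominant integral weight $\lambda$, let $\Op^\lambda$ be the set of Miura opers with $h+\lambda/t$ regular. We use the following results of Frenkel and Gaitsgory \cite[\S\S1--2]{FG2}. They pass at once to products and to $\mathfrak{gl}_n$, where we take $\lambda\in\mathbb Z^n$.
\begin{enumerate}
\item[(W1)] For $G\neq\GL_n$, $\Op^\lambda$ consists of the opers having a regular matrix with $\ord\phi_i=\langle\lambda,\check\alpha_i\rangle$. For $\GL_n$, the union of the $\Op^\lambda$ consists of the opers with trivial connection.
\item[(W2)] $\Op^\lambda$ is a reduced closed subscheme of $\{\ord v_i\geq-d_i\}$, of codimension $\dim\mathfrak b=\sum d_i$.
\item[(W3)] The centre acts on the Weyl module $\mathbb V_\lambda=\Ind_{\fg(\cO)}^{\hg}V_\lambda$ through $\C[\Op^\lambda]$, and $\mathbb V_\lambda$ is free over this algebra.
\end{enumerate}

\subsection{Conductor of categorical representations}\label{ss:cond}
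To each \emph{level} $m$ we attach a lattice $\Lambda$ and a subalgebra $\fk_m\subset\fg(\cK)$ acting on it.
\begin{itemize}
\item For $\GL_n$, a level is a sequence of integers $m_1\geq\dots\geq m_n\geq0$. We put $\Lambda=\cO^n$ and $\fk_m=\on{diag}(t^{m_i})\,\mathfrak{gl}_n(\cO)$, as in \cite{AKY}.
\item For $\Sp_{2n}$, a level is an even integer $m\ge0$. Obtain $\Lambda$ from the standard lattice by replacing $e_{-1}$ with $t^{m/2}e_{-1}$, and put $\fk_m=\Sym^2\Lambda$. This is modelled on the unitary case of \cite{At}.
\item For $\SO_{2n}$, a level is an even integer $m\geq0$. The lattice $\Lambda$ is spanned by $e_0^\perp$ and $t^{m/2}e_0$, and $\fk_m=\bigwedge^2\Lambda$.
\item For $\SO_{2n+1}$, a level is any integer $m\geq0$. The lattice $\Lambda$ is the image under $t^{-m\omega/2}$ of the span of $e_0^\perp$ and $t^{m/2}e_0$. Then $\fk_m=\bigwedge^2\Lambda$ involves only integral powers of $t$. It is the paramodular algebra of \cite{Gr,Ts}.
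\end{itemize}
In the first three cases $\fk_m\subset\fg(\cO)\subset\hg$. In the last case we embed $\fk_m$ in $\hg$ by
\begin{equation}\label{e:split}
X\longmapsto X-\Res\big(\kappa_c(\omega/2,X)\,d\pi/\pi\big),\qquad\pi=t^m.
\end{equation}
This is a homomorphism, because the cocycle vanishes on $\bigwedge^2\Lambda$ before conjugation by $\pi^{-\omega/2}$.

Let $K_m\subset G(\cK)$ be the connected pro-algebraic group with Lie algebra $\fk_m$. A $\fk_m$-module is \emph{integrable} if it comes from an algebraic representation of $K_m$, or of its spin cover when $G$ is orthogonal. In the orthogonal case it has \emph{parity} $\eta$ if the kernel of the cover acts by $(-1)^{\eta+m}$. Otherwise its parity is $0$.

A $\hg$-module is \emph{$K_m$-equivariant} if it is integrable of parity $0$. This simply means that the action integrates to $K_m$, unless $G=\SO_{2n+1}$ and $m$ is odd. In that case \eqref{e:split} shifts weights by $(2n-1)m\omega/2$, and parity $0$ is the condition that the constant maximal torus of $G$ should act.

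\begin{defe}
The conductor $\Cond(\cat)$ is the least $m$ such that $\cat$ has a nonzero $K_m$-equivariant object. For $\GL_n$ one uses the levels $(m,0,\dots,0)$, which recovers the definition of \cite{Ka}.
\end{defe}

We say that $(\chi,\eta)$ \emph{occurs at level $m$} if $\cat$ has a nonzero $\fk_m$-integrable object of parity $\eta$. An oper matrix occurs at level $m$ if the pair formed by its oper and its parity does.

\subsection{Main theorems}
\begin{thm}\label{t:main}
Let $G$ be $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$, let $\chi$ be an oper and let $m$ be a level. Then $\cat$ has a nonzero $K_m$-equivariant object if and only if $m\geq a(\nabla_\chi)$. Moreover,
\[\Cond(\cat)=a(\nabla_\chi).\]
\end{thm}

\begin{thm}\label{t:gl}
Let $G=\GL_n$. Let $s_i$ be the slopes of $\nabla_\chi$, let $r=h^0(\nabla_\chi)$, and put
$\nu=(1+s_1,\dots,1+s_{n-r},0,\dots,0)$. Then $\cat$ has a nonzero $K_m$-equivariant object if and only if
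\[\nu_1+\dots+\nu_i\leq m_1+\dots+m_i\qquad(1\leq i\leq n).\]
\end{thm}
Note that $\sum\nu_i=a(\nabla_\chi)$. So for the level $(m,0,\dots,0)$ the condition reads $a(\nabla_\chi)\leq m$. For the principal congruence subgroup of level $m\geq1$ it says that all slopes are at most $m-1$.

\subsection{Outline of the proof}
Replacing $t^m$ by a polynomial with separate roots exhibits $\fk_m$ as a limit of algebras of small level placed at distinct points. We show that the opers occurring at level $m$ are exactly the limits of opers occurring in such configurations (Corollary \ref{c:spec}). The Artin conductor cannot increase in a limit, which gives one inequality. For the other, we deform an arbitrary oper to one with only simple poles of rank at most two, without increasing the total conductor. We then show that each such pole occurs at the level given by its rank.

\section{The local Hitchin map}\label{s:hitchin}
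Let $\fk_m^\perp$ be the annihilator of $\fk_m$ for the pairing $\Res\on{tr}(XY)$. For $\GL_n$ put $\mu_i=m_1+\dots+m_i$. For the other groups put $\mu_i=m$, except that $\mu_i=m/2$ for the Pfaffian.

Then $H_i=t^{\mu_i}P_i$ is a polynomial over $\cO$ on the lattice $\fk_m^\perp$. For $\GL_n$ this is clear from the principal minors. In the other cases, $\fk_m^\perp$ is the space of symmetric or skew forms $X$ on $\Lambda$, and the characteristic polynomial is $\det(\zeta B-X)/\det B$, where $B$ is the Gram matrix of $\Lambda$.

\begin{prop}\label{p:flat}
For $m\neq0$ and $\ell\geq1$, the first $\ell$ Taylor coefficients of $H_1,\dots,H_n$ form a regular sequence on $\fk_m^\perp/t^\ell\fk_m^\perp$.
\end{prop}

\subsection{Jets of singular pencils}
Below, $B$ is a constant form and $X$ ranges over forms with entries in $\cO$. Codimensions are computed on jets of sufficiently high order. When we stratify by orders of vanishing, strata of very large order have large codimension and may be ignored.

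\begin{lem}\label{l:pencil}
Let $\ell,\ell',j$ be integers.
\begin{enumerate}
\item[(a)] Let $B$ be symmetric of corank one and rank $M\in\{2r,2r+1\}$, and let $X$ be skew. Require the $r$ nonconstant coefficients of $\det(\zeta B-X)$ to have order $\geq\ell$, and for odd $M$ require $\ord\Pf X\geq\ell'$. The codimension is at least $r\ell$ for even $M$, and at least $r\ell+\ell'$ for odd $M$.
\item[(b)] Let $B$ be skew of corank one and rank $2r$, and let $X$ be symmetric. The condition $\det(\zeta B-X)\equiv0\bmod t^\ell$ has codimension at least $(r+1)\ell$.
\item[(c)] Let $B$ be skew of corank two and rank $2r$, let $X$ be symmetric, and let $0\ne u\in\ker B$. The conditions $\det(\zeta B-X)\equiv0\bmod t^\ell$ and $\ord X(u,u)\geq j$ have codimension at least $(r+1)\ell+j/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the rank. Let $0\neq u\in\ker B$, and let $w$ be the restriction of $X(u,\cdot)$ to a complement $U$ of $\ker B$. Suppose that $w$ is primitive, and isotropic modulo $t$. After an isometry over $\cO$, there is a decomposition $U=\langle v,v'\rangle\perp U'$, with $v,v'$ a hyperbolic pair, such that $w(v)=1$ and $w(U')=0$. Moreover $w(v')$ is $(w,w)/2$ for symmetric $B$, and $0$ for skew $B$. Let $B',X'$ be obtained by deleting the rows and columns of $u$ and $v$. Then $B'$ has the same corank as $B$. If $X(u,v)$ is the only nonzero entry in the row of $u$, then
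\begin{equation}\label{e:peel}
\det(\zeta B-X)=\pm\det(\zeta B'-X').
\end{equation}

(a) The cases $M\leq1$ are clear. The coefficients are quadratic in $w$, and the Pfaffian is linear in $w$. Divisibility of $w$ by $t^c$ has codimension $cM$, and dividing by $t^c$ lowers the asserted bound by $cM$. So we may assume that $w$ is primitive.

If $\ell\leq0$, only the Pfaffian matters. A linear change of basis turns it into the Pfaffian of a general skew matrix of size $M-1$, and induction applies. If $\ell>0$, the top coefficient gives $(w,w)\equiv0\bmod t^\ell$, which has codimension $\ell$. Fix such a $w$. The other conditions define a cone in the entries of $X|_U$, so it suffices to bound their codimension on the subspace where $X(v,\cdot)|_U=0$. There $\Pf X=\pm\Pf X'$, and \eqref{e:peel} holds modulo $t^\ell$. Induction finishes the proof.

(b) The determinant is even in $\zeta$, and its top coefficient is a multiple of $X(u,u)$. The vanishing of this entry modulo $t^\ell$ has codimension $\ell$. The remaining $r$ coefficients are then quadratic in $w$. Reduce to primitive $w$ as before, and apply \eqref{e:peel}.

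(c) Let $u,u'$ be a basis of $\ker B$. Put $z=X(u,u)$, $\delta=X(u,u')$ and $z'=X(u',u')$. The top coefficient is a multiple of $zz'-\delta^2$. Let $e=\ord z$ and $c=\min(\ord\delta,\ord w)$.

Suppose $e\leq2c$. The Schur complement of $z$ is a translate of the rest of $X$ by a regular matrix. So the determinant is $z$ times a determinant of type (b), and the codimension is at least
\[e+(2r+1)c+(r+1)(\ell-e)\geq(r+1)\ell+e/2.\]

Suppose $e>2c$, and divide the row and column of $u$ by $t^c$. This accounts for codimension $(2r+3)c$. It replaces $(\ell,j)$ by $(\ell-2c,j-2c)$, which lowers the asserted bound by the same amount. So assume $c=0<e$. We may also assume $\ell>0$. Then $\delta$ is not a unit, so $w$ is primitive. Fix $w$ and normalise it as above.

The conditions on the other entries, including $z(0)=\delta(0)=0$, define a closed set that is stable under rescaling $t$. Each of its components therefore meets $\{z=\delta=0\}$. Give $z$ weight $2$, $\delta$ weight $1$ and all other entries weight $0$. By degeneration to the weighted normal cone, it suffices to bound the codimension after replacing each equation by its part of lowest weight. By \eqref{e:peel}, the new conditions are
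\[zz'\equiv\delta^2,\qquad\det(\zeta B'-X')\equiv0\pmod{t^\ell},\qquad\ord z\geq j.\]
If $\ord z=e$ and $\ord z'=e'$, the first imposes at least $\ell-(e+e')/2$ conditions on $\delta$. Apply the induction hypothesis to $X'$ and $u'$. The total codimension is at least
\[e+\big(\ell-(e+e')/2\big)+(r\ell+e'/2)=(r+1)\ell+e/2.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{p:flat}}
Homogeneous polynomials form a regular sequence if their initial forms for some system of weights do. Giving the $j$th Taylor coefficient of $X$ weight $j$, we may thus replace the coefficients of $H_i$ by their values at $t=0$. For $G\neq\GL_n$, the claim is now Lemma \ref{l:pencil}(a) or (c).

For $\GL_n$, the reduction of $H_i$ is a sum of principal minors of size $i$, including the upper left one. Give the entry $X_{ab}$ weight $-(a+b)^2$. By convexity, the initial form is $\pm X_{1,i}X_{2,i-1}\cdots X_{i,1}$. These monomials are squarefree and involve disjoint sets of variables. The vanishing of each of them modulo $t^\ell$ has codimension $\ell$. \qed

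\section{Families of smooth representations}\label{s:fam}
Let $R=\C[\![s]\!]$, and let $\F$ be the algebraic closure of its fraction field. We freely \emph{extend} $R$ by adjoining a root of $s$. The field $\F$ is isomorphic to $\C$ over $\overline{\mathbb Q}$, so everything we prove over $\C$ also holds over $\F$.

\subsection{Families of connections}
Let $\cO_R=\C[\![s,t]\!]$, and let $\cA$ be its localisation at the prime $(s)$. A matrix or operator $\mathbf A$ over $\cA$ has a \emph{special member} over $\cK$, obtained by setting $s=0$. At each $x\in sR$ it has a \emph{local member} $\mathbf A_x$ over $\F(\!(t-x)\!)$. In a \emph{family of oper matrices} we require the $\phi_i$ to be units of $\cA$.

By Weierstrass preparation, after extending $R$, all poles of $\mathbf A$ and all zeros of the $\phi_i$ lie in a finite set $\Sigma\subset sR$. The parity of the special member is the sum of the local parities.

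\begin{lem}\label{l:semi}
Suppose that for each $x\in\Sigma$ the connection $\pa+\mathbf A_x$ has pole length at most $l_x$ in some basis. Then the special member has Artin conductor at most $\sum l_x$.
\end{lem}
\begin{proof}
After extending $R$, the lattices spanned by these bases are defined over its fraction field. Use them to modify $\cO_R^N$ along the divisors $t=x$. The result is reflexive, hence free, since $\cO_R$ is regular local of dimension two. In a basis of it, every minor of the connection matrix lies in $\prod(t-x)^{-l_x}\cO_R$, as can be checked at the primes of height one. Set $s=0$ and apply Lemma \ref{l:artin}.
\end{proof}

\subsection{Induced modules}
For a finite dimensional integrable $\fk_m$-module $E$, put $M(m,E)=\Ind_{\fk_m}^{\hg}E$. This module is integrable, of the same parity as $E$.

A \emph{tensor module} is a tensor product of copies of $\Lambda/t\Lambda$, of its dual and, for orthogonal $G$, of its Clifford algebra, on which $\bigwedge^2\Lambda$ acts by left multiplication. In the orthogonal case its parity is $m$ plus the number of Clifford factors. The reductive quotient of $K_m$, or of its spin cover, acts faithfully on the sum of the composition factors of these modules. Hence every irreducible $E$ is a subquotient of a tensor module. A nonzero integrable module contains an irreducible $E$, so
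\begin{equation}\label{e:occ}
(\chi,\eta)\text{ occurs at level }m\ \Longrightarrow\ \chi\in\Supp M(m,E)\text{ for a tensor module $E$ of parity }\eta.
\end{equation}

Let $Z^c$ be the polynomial algebra on the $S_i(t^j)$ with $j<\mu_i+c$. For large $c$ the centre acts on $M(m,E)$ through $Z^c$, which is obtained from $Z^0$ by adjoining $nc$ variables. Call $M(m,E)$ \emph{small} if its annihilator in $Z^c$ contains finitely many polynomials whose zero locus has codimension at least $nc$. This does not depend on the large integer $c$. Finite sums of Weyl modules are small, by (W2) and (W3).

\subsection{Colliding points}
Fix a set $\Sigma\subset sR$ of $p$ points. At each $x\in\Sigma$ fix a level $m(x)$ and a type of tensor module. Put
\[m=\sum m(x),\qquad g=\prod_{x\in\Sigma}(t-x),\qquad\cK_R=\cO_R[g^{-1}]=\cK_R^-\oplus\cO_R,\]
where $\cK_R^-$ consists of the elements of $R[t,g^{-1}]$ that vanish at infinity. The sum of the residues is a map $\Res:\cK_R\to R$, and it defines the critical extension of $\fg(\cK_R)$.

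Define $\Lambda_R$, $\fk_R$ and the splitting as in \S\ref{ss:cond}, replacing $t^m$ by $\prod(t-x)^{m(x)}$, and likewise $t^{m/2}$ and $t^{m_i}$. Put $\Delta_i=\prod(t-x)^{\mu_i(x)}$. As in \S\ref{s:hitchin}, $\Delta_iP_i$ is a polynomial over $\cO_R$ on $\fk_R^\perp$.

For each $x$, form the chosen tensor module from $\Lambda_R/(t-x)\Lambda_R$. Let $E_R$ be the tensor product of these modules, and let $M$ be the module induced from $E_R$. By the PBW theorem, $M$ is free over $R$, and
\[\overline M:=M/sM=M(m,E_R/sE_R),\qquad M\otimes_R\F=\bigotimes_{x\in\Sigma}M_x.\]
Here $M_x$ is induced from a tensor module of level $m(x)$ over $\F$. The parity of $\overline M$ is the sum of the parities of the $M_x$.

\subsubsection{Action of the centre}
We recall the construction; compare \cite{FLMM,CM}. Take a topological basis $\varphi_j$ of $\cO_R$ and the dual basis $\varphi^j$ of $\cK_R^-$. For $X\in\fg$ set
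\[X_+(z)=\sum_j(X\otimes\varphi^j)\,\varphi_j(z),\qquad X_-(z)=\sum_j(X\otimes\varphi_j)\,\varphi^j(z).\]
Normal ordering with respect to this decomposition defines fields $S_i(z):M\to(M\widehat\otimes_R\cO_R)[g^{-1}]$. We obtain operators $S_i(\varphi)$ for $\varphi\in\cK_R$, which reduce to the usual ones modulo $s$.

Over $\F$ and near $z=x$, the fields $X_\pm$ equal the corresponding fields of $M_x$ plus $\mp Y(z)$, where $Y$ is the sum of the fields $X_-$ at the other points. The field $Y$ commutes with all operators at $x$, so it cancels at each step of the normal ordering. Thus $S_i(\varphi)$ is the sum of the usual operators on the factors $M_x$. Since $M$ is torsion-free over $R$, the $S_i(\varphi)$ commute with each other and with $\fg(\cK_R)$.

\begin{prop}\label{p:spec}
Suppose that $m\neq0$ and that every $M_x$ is small. Then $\overline M$ is small, and $\Supp\overline M$ maps onto the closed points of $\Spec Z^0$. The following conditions on an oper $\chi$ are equivalent:
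\begin{enumerate}
\item[(i)] $\chi\in\Supp\overline M$;
\item[(ii)] $\overline M$ has a nonzero quotient with central character $\chi$;
\item[(iii)] after extending $R$, $\chi$ is the special member of an oper with coordinates in $\cK_R$ whose local member at each $x\in\Sigma$ lies in $\Supp M_x$.
\end{enumerate}
\end{prop}
\begin{proof}
For large $c$, the operators $S_i(\varphi)$ give an action on $M$ of
\[Z^c_R=\bigotimes_i\Sym_R(\cK_R/g^c\Delta_i\cO_R)=Z^0_R[z_1,\dots,z_e],\qquad e=ncp.\]
Here $Z_R^0$ is generated by the $S_i(\varphi)$ with $\varphi\in\Delta_i\cK_R^-$. Let $C_J\subset Z^0_R$ be generated by those with $\varphi\in\Delta_i(\cK_R^-\cap g^{-J}\cO_R)$. It is a polynomial algebra in finitely many variables, and $Z^0_R=\bigcup C_J$. Put $\mathcal B=Z_R^c/\Ann M$.

\emph{Step 1: truncation.} Write $\fk_R=\bigoplus\pi_a\cO_RX_a$, where $X_a$ is a basis of $\fg$ and each $\pi_a$ is a product of integral powers of the $t-x$. The spaces $\fa_J=\bigoplus g^{-J}\pi_a\cK_R^-X_a$ decrease with $J$, and $\fa_J$ is complementary to $g^{-J}\fk_R$. Orders of vanishing at infinity show that, for large $J$, $\fa_J$ is a subalgebra on which the cocycle vanishes.

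The algebra $\mathcal B$ acts on $Q_J=M/\fa_JM$. By the PBW theorem,
\[\on{gr}Q_J=\Sym_R(g^{-J}\fk_R/\fk_R)\otimes E_R,\]
and any nonzero vector of $M$ has nonzero image in $Q_J$ for large $J$. The generators of $C_J$ act on $\on{gr}Q_J$ by their symbols $\Res\varphi P_i$. Modulo $s$ these form a regular sequence, by Proposition \ref{p:flat} with $\ell=pJ$. So $\on{gr}Q_J/s\on{gr}Q_J$ is free over them. Lift a homogeneous basis and apply Nakayama's lemma in each degree. It follows that $\on{gr}Q_J$, and hence $Q_J$, is free over $C_J$.

\emph{Step 2: finiteness.} We have $Z_R^c\otimes\F=\bigotimes_xZ^c_x$, and $\Ann M\otimes\F$ is generated by the ideals $\Ann M_x$. By smallness, finitely many of its elements cut out a locus of codimension at least $e$. Hence each $z_j\in\mathcal B$ satisfies a nonzero polynomial equation over $Z_R^0$.

Let $C=C_{J_0}$ contain the coefficients of these equations, and put $\mathcal B'=C[z_1,\dots,z_e]\subset\mathcal B$. This is a $C$-module of finite rank. For $J\geq J_0$, the module $Q_J$ is free over $C$. Evaluation on a basis of $E_R$ gives maps $\mathcal B'\to Q_J^{\oplus\on{rank}E_R}$. Their kernels are saturated, decrease with $J$, and have zero intersection. So one of these maps is injective. A submodule of finite rank in a free $C$-module is finitely generated. Thus $\mathcal B'$ is finite and torsion-free over $C$. Letting $J_0$ grow, we see that $\mathcal B$ is finite and torsion-free over $Z^0_R$. Reducing monic equations for the $z_j$ modulo $s$ shows that $\overline M$ is small.

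\emph{Step 3: nonvanishing.} Let $\chi$ be a $\C$-point of $\mathcal B$ with $\chi(s)=0$. Let $\mathfrak m'\subset\mathcal B'$ and $\mathfrak m\subset C$ be the corresponding maximal ideals. Choose $J$ such that $\mathcal B'$ acts faithfully on $Q_J$ as in Step 2, and tensor with the completion $\widehat C$ at $\mathfrak m$. Then $\mathcal B'\otimes\widehat C$ is a product of local rings. The factor belonging to $\mathfrak m'$ cuts out a nonzero summand of the free module $Q_J\otimes\widehat C$. By Krull's intersection theorem this summand is nonzero modulo $\mathfrak m$, hence also modulo $\mathfrak m'$. Thus $M\neq\mathfrak m'M$.

This holds for every large $J_0$, and $M$ is finitely generated over the affine algebra. Therefore $M\neq(\ker\chi)M$, which is (ii). Clearly (ii) implies (i), and (i) implies that $\chi$ is a point of $\mathcal B/s\mathcal B$. The asserted surjectivity now follows from the lying-over theorem.

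\emph{Step 4: curves.} The families in (iii) are exactly the points of $\mathcal B$ with values in extensions of $R$. So (iii) implies (ii). Conversely, let $\chi$ be a point of $\mathcal B/s\mathcal B$, and lift its restriction to an $R$-algebra map $Z^0_R\to R$. The ring $Z_R^0$ is a normal domain, and $\mathcal B$ is finite and torsion-free over it. By going-down, there is a prime $\mathfrak q\subset\ker\chi$ above the kernel of this lift. Then $\mathcal B/\mathfrak q$ is a domain finite over $R$, so it embeds in an extension of $R$.
\end{proof}

\section{The centre at the basic levels}\label{s:basic}
The \emph{basic levels} are $(1^j,0^{n-j})$ with $j\geq1$ for $\GL_n$, the level $1$ for $\SO_{2n+1}$, and the level $2$ for $\Sp_{2n}$ and $\SO_{2n}$. Every level is a sum of basic ones.

For basic $m$ we define a closed set $\Omega_m$ of opers. For $\GL_n$ it is given by $\ord v_i\geq-\min(i,j)$. Equivalently, $L$ is Fuchsian and $t^jL$ is regular. For the other groups it is given by the regularity of the $v_i$ in \eqref{e:A} for $q=t^{m/2}$. Equivalently, by \eqref{e:D}, $qLq$ is regular.

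The projection $\Omega_m\to\Spec Z^0$ is an isomorphism. For $\GL_n$ this is clear. Otherwise \eqref{e:D} shows that $v_i$ for $q=t^{m/2}$ equals $t^{\mu_i}$ times the coordinate $v_i$, plus an expression in coordinates of smaller degree.

\begin{prop}\label{p:basic}
For basic $m$, the module $M(m,\C)$ is small and has support $\Omega_m$. For $G=\SO_{2n+1}$, this support contains the oper of every matrix $A$ such that $A-f_n/t$ is regular and $\phi_1,\dots,\phi_{n-1}\in\cO^\times$.
\end{prop}

\subsection{Proof for $\GL_n$, $\SO_{2n}$ and $\Sp_{2n}$}
It suffices to show that the ideal of $\Omega_m$ kills $M(m,\C)$. The module is then small, and Proposition \ref{p:spec} with one point shows that its support is all of $\Omega_m$.

Let $v\in V$ be, respectively, the tuple of the first $j$ coordinate covectors in $(\C^{n*})^j$, the vector $e_0\in\C^{2n}$, or the vector $e_1\in\C^{2n}$. Put $\fk'=\fg_v+t\fg(\cO)$. The module $U(\fg)/U(\fg)\fg_v$ is the space of distributions on the orbit of $v$ that are supported at $v$. Polynomials on $V$ separate these, so $u\mapsto(u\cdot v^k)_k$ embeds it in $\prod_k\Sym^kV$. Hence a central element kills $\Ind_{\fk'}^{\hg}\C$ if it kills $\mathbb V_\lambda$ for all $V_\lambda\subset\Sym V$.

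For $\GL_n$, the first $n-j$ entries of such a $\lambda$ vanish. So in $(\pa-h_n)\cdots(\pa-h_1)$ only the $j$ left factors can have poles, and these are simple. In the other cases $\lambda$ is a multiple of $\varpi$. So in \eqref{e:miura} only $h_1$ can have a pole, which is simple, and $tLt$ is regular. Thus $\Op^\lambda\subset\Omega_m$ in all cases. By (W3), the ideal of $\Omega_m$ kills $\Ind_{\fk'}^{\hg}\C$. For $\GL_n$ and $\SO_{2n}$ we have $\fk'=\fk_m$, and we are done.

For $\Sp_{2n}$ we have $\fk'=\fk_2+\C y$, where $y=te_{-1}^2$. The elements $y$ and $t^{-1}e_1^2$ generate a subalgebra $\fs\simeq\mathfrak{sl}_2$ of $\hg$ that normalises $\fk_2$. A central element $z$ sends the generator of $M(2,\C)$ to $\sum u_iz_i$, where $z_i\in U(\fs)$ and the $u_i$ are distinct PBW monomials in a complement of $\fk_2+\fs$. If $z$ kills $\Ind_{\fk'}^{\hg}\C$, then each $z_i$ kills $U(\fs)/U(\fs)y$. The latter module is faithful, as it maps onto every finite dimensional irreducible module. Hence all $z_i$ vanish. \qed

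\subsection{Proof for $\SO_{2n+1}$}
Write $M=M(1,\C)$.

\subsubsection{The centre acts through $Z^0$}
The symbol of a vector in $Z\cdot1\subset M$ is a $\fk_1$-invariant polynomial on some $\fk_1^\perp/t^\ell\fk_1^\perp$. By induction on the PBW degree, it suffices to show that every such invariant lies in the algebra $\mathcal H$ generated by the $n\ell$ coefficients of the $H_i$.

Take the $\so_{2n+1}$ matrix in \eqref{e:A} with $q=t^{1/2}$ and $v_i\in\cO$, and conjugate it by $t^{-\omega/2}$. It lies in $\fk_1^\perp$, and its invariants $H_i$ are nonzero constant multiples of the $v_i$. So $\mathcal H$ is a polynomial algebra in $n\ell$ variables and a retract of the ring of all polynomials. A retract of a domain is algebraically closed in it: apply the retraction to a minimal equation of an element of its kernel.

On the other hand, $\fk_1/t\fk_1=\so_{2n}\ltimes\C^{2n}$. A general vector of $\C^{2n}$ has stabiliser $\so_{2n-1}$, so the general coadjoint orbit has codimension $1+(n-1)=n$. Hence for general $X$ the $\cO$-module $\fk_1^\perp/[\fk_1,X]$ has $n$ generators. The general orbit in $\fk_1^\perp/t^\ell\fk_1^\perp$ therefore has codimension at most $n\ell$. So every invariant is algebraic over $\mathcal H$, and belongs to it.

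Thus $M$ is small and $\Supp M$ injects into $\Spec Z^0$. It remains to prove the last assertion of the proposition, since that assertion gives $\Omega_1\subset\Supp M$.

\subsubsection{Miura form}
Let $A$ be as in the statement. Since $f_n$ is nilpotent, $\pa+A$ is the gauge transform of $\pa+f_n/t$ by an element of $\cG(\cO)$ congruent to $1$ modulo $t$. Factor this element as $ub$, with $u\in\check N(\cO)$ and $b\in\check B^-(\cO)$ both congruent to $1$. The transform of $\pa+A$ by $u^{-1}$ has its matrix in both $\cg_{\geq-1}$ and $\check{\mathfrak b}^-$, and its polar part is $f_n/t$. Normalising the $\phi_i$ to $1$, we find that $A$ defines a Miura oper with $h-\omega/2t$ regular.

\subsubsection{A Wakimoto module}
We use the free field realisation of \cite[Ch.~6]{Fr}. It has modes $[a_{\alpha,j},a^*_{\alpha,k}]=\delta_{j,-k}$ for $\alpha>0$, and
\[
E_\alpha(z)=a_\alpha(z)+\sum_{\beta>\alpha}{:}P^\alpha_\beta(a^*(z))\,a_\beta(z){:},\qquad
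H(z)=b(z)(H)-\sum_{\beta>0}\beta(H)\,{:}a_\beta^*(z)a_\beta(z){:}
\]
for $H\in\fh$. Let $b(z)=-\omega/2z+\sum_{j\geq0}b_{-j-1}z^j$, with indeterminate coefficients. Give the $j$th mode of a field of weight $\gamma$ the degree $j+\langle\gamma,\omega\rangle/2$. Then $\fk_1$ is the part of $\fg(\cK)$ of degree $\geq0$. Its part $\mathfrak l\simeq\so_{2n}$ of degree zero has as its roots the long roots $\pm\epsilon_i\pm\epsilon_j$.

Consider the Fock module generated by a vector $v$ that is killed by the $a_{\alpha,j}$ of degree $\geq0$ and the $a^*_{\alpha,j}$ of degree $>0$. It lives in degrees $\leq0$, so the elements of $\fk_1$ of positive degree kill $v$. The relations on $v$ differ from the usual ones only for the roots $\epsilon_i+\epsilon_j$, where $a_{\alpha,-1}$ kills $v$ in place of $a^*_{\alpha,1}$. Hence $v$ has weight
\[-\omega/2-\sum_{i<j}(\epsilon_i+\epsilon_j)=-(2n-1)\omega/2.\]
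So $\fh$, embedded by \eqref{e:split}, kills $v$.

The degree zero part of the module is freely generated from $v$ by one mode $a^*_\beta$ for each long positive root $\beta$. The positive root vectors of $\mathfrak l$ therefore kill $v$. If $\beta$ is simple for $\mathfrak l$, then $E_{-\beta}v$ is a multiple of $a_\beta^*v$ and is killed by $E_\beta$. Since $E_\beta a^*_\beta v=v$, we get $E_{-\beta}v=0$. Thus $\fk_1v=0$.

Consequently $\Ann_ZM$ kills $v$. By \S\ref{ss:FF}, it vanishes on every Miura oper with $h-\omega/2t$ regular. \qed

\subsection{The specialisation principle}
\begin{cor}\label{c:spec}\leavevmode
\begin{enumerate}
\item[(a)] If $E$ has parity $\eta$ and $\chi\in\Supp M(m,E)$, then $(\chi,\eta)$ occurs at level $m$.
\item[(b)] Consider a family of oper matrices, or of monic operators for $\GL_n$. If its local member at each $x\in\Sigma$ occurs at level $m(x)$, then its special member occurs at level $\sum m(x)$.
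\item[(c)] Suppose that $(\chi,0)$ occurs at a level $m^{(1)}+\dots+m^{(k)}$, with the $m^{(l)}$ basic. Then $\chi$ is the special member, of parity $0$, of a family with $\Sigma=\{0,s,\dots,ks\}$ having the following properties. The local connection at $0$ is trivial. The local member at $ls$ lies in $\Omega_{m^{(l)}}$ and has the parity of $M(m^{(l)},\C)$.
\end{enumerate}
\end{cor}
\begin{proof}
For total level $0$, use (W1), (W3), \eqref{e:occ} and Lemma \ref{l:semi}. Let $m=\sum m^{(l)}\neq0$, and let $E$ be a tensor module of level $m$. Place the trivial module of level $m^{(l)}$ at $ls$. At $0$, place the tensor module of level $0$ of the same type as $E$. Then $\overline M=M(m,E)$. The local modules are small, by Proposition \ref{p:basic} and because the one at $0$ is a sum of Weyl modules.

So Proposition \ref{p:spec} applies. It shows that $M(m,E)$ is small, and it gives (a) for tensor modules. Since induction is exact, (a) follows in general. Together with \eqref{e:occ} it also gives (c). Here we apply a gauge transformation in the adjoint torus over $\cK_R$ to give each local matrix the parity of $M_x$.

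For (b), choose tensor modules at the points of $\Sigma$ by \eqref{e:occ}. We now know that the $M_x$ are small, so Proposition \ref{p:spec} applies again.
\end{proof}

\section{Unfolding opers}\label{s:unfold}
Until \S\ref{ss:proof} we assume $G\neq\GL_n$. Write $W=\C e_1\oplus W'\oplus\C e_{-1}$, and let $\cg'$ be the classical Lie algebra of $W'$.

Suppose that $\pa+A$ preserves an isotropic line. The orthogonal of the subconnection generated by $e_1$ is zero or anisotropic, so this line is not orthogonal to $e_1$. An element of $\check N(\cK)$ therefore moves it to $\cK e_{-1}$. After this gauge transformation,
\begin{equation}\label{e:levi}
A=A'+b\varpi+A^-,\qquad b\in\cK,
\end{equation}
where $A'\in\cg'(\cK)$ is an oper matrix and $A^-=\phi_1f_1$. For $\SO_4$ we have instead $A^-=\phi_1f_1+\phi_2f_2$, and we count every element of $\so_2(\cK)$ as an oper matrix.

\subsection{Elementary opers}
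Call an oper matrix $A$ \emph{elementary of rank $\rho$}, where $\rho\leq2$, if $\pa+A$ is $\cG(\cK)$-gauge equivalent to a connection with at most a simple pole and with residue of rank $\rho$.

\begin{prop}\label{p:elem}
An elementary oper matrix of rank $\rho$ occurs at every level $m$ with $\rho\leq m\leq2$.
\end{prop}
\begin{proof}
By the Iwasawa decomposition we may assume that $A=Y/t+A_{\rm reg}$. Here $Y\in\cg_{\geq-1}$ has rank $\rho$, and $A_{\rm reg}$ is regular. The case $m=0$ follows from (W1) and (W3). By Corollary \ref{c:spec}(b), we may therefore deform $Y$ and $A_{\rm reg}$ over $R$ and consider only the local member at $t=0$.

Let $m=1$, so that $\cG=\Sp_{2n}$ and $Y=y^2$ with $y\in W_{\geq-1/2}$. Replace $y$ by $y+se_{-n}$, and add $s\sum_{i<n}f_i$ to $A_{\rm reg}$. A constant element of $\check B(\F)$ conjugates the new residue to $f_n$. Now Proposition \ref{p:basic} and Corollary \ref{c:spec}(a) apply, both parities being $1$.

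Let $m=2$. Write $Y=y_1y_2$ or $y_1\wedge y_2$, in such a way that the lowest components of $y_1$ and $y_2$ have nonzero product. (If $Y=0$, take $y_1=y_2=0$.) After ordering the factors, $(y_1,y_2)$ lies in $W_{\geq d}\times W_{\geq-1-d}$ for some $d\geq-1/2$ with $W_d\neq0$. A general pair in this vector space spans a nondegenerate plane. Deforming along a general line, we may thus assume that $Y$ is semisimple, with nonzero eigenvalues $\pm\sigma$ and $\sigma\notin\mathbb Q$.

The connection is then equivalent to $\pa+Y/t$. Apply \eqref{e:levi} to an eigenline with nonzero eigenvalue. The function $b$ has a simple pole, and $\pa+A'$ is trivial. By the Iwasawa decomposition we may assume that $A'$ is regular.

For $k\in\C$, let $A(k)$ be obtained by changing the residue of $b$ to $-k$. For large integers $k$, the gauge transformation $t^{-k\varpi}$ makes $A(k)$ regular. Hence there are $k_0$ and a dominant weight $\lambda$, with $V_\lambda$ of parity $\eta(A)$, such that the oper of $A(k_0+k)$ lies in $\Op^{\lambda+k\varpi}$ for all integers $k\geq0$.

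We may regard $\fk_2$ as a subalgebra of $\fg(\cO)$, after conjugating by $t^\omega\in G(\cK)$ if $G=\SO_{2n+1}$. It kills a nonzero vector $v$ of the standard representation $V_\varpi$. Multiplication by $v^k$ in the integral domain $\bigoplus_\mu V_\mu$ is a nonzero $\fk_2$-map $V_\lambda\to V_{\lambda+k\varpi}$. So $M(2,V_\lambda)$ maps onto every $\mathbb V_{\lambda+k\varpi}$. Its support is closed and contains the opers of infinitely many $A(k)$. These opers depend polynomially on $k$, so the support contains all of them. In particular it contains the oper of $A$, and Corollary \ref{c:spec}(a) applies.
\end{proof}

\subsection{Breaking up a singularity}
\begin{prop}\label{p:unfold}
Let $A$ be an oper matrix of parity $0$. Up to $\check B(\cK)$-gauge, $A$ is the special member of a family whose local members are elementary, with ranks adding up to at most $a=a(\pa+A)$.
\end{prop}
\begin{proof}
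We use induction on $\dim W$. Put $\pi_k=\prod_{l=1}^k(t-ls)$.

\emph{Small cases.} We include $\SO_2$ in the induction. If its connection is trivial, take the constant family. Otherwise $A$ has a pole of order $k=a/2$, and we take $t^kA/\pi_k$. For $\Sp_2$ or $\SO_3$ with a nonzero isotropic horizontal section, the constant family works by (C4). For $\SO_{2n}$ with $v_n=0$, the connection is the sum of a trivial line and an $\SO_{2n-1}$-oper, to which induction applies. From now on $e_1$ is cyclic.

\emph{No isotropic horizontal section.} Put $k=\lfloor a/2\rfloor$, and use \eqref{e:A} with $q=t^k$. In the first two lines of \eqref{e:D}, the parts of top weight of the summands have distinct orders as differential operators. So they cannot cancel.

For $\Sp_{2n}$ we have $h^0=0$, and (C3) gives $\wt(D_q)=a-2k$. Hence $2i-2-\ord v_i\leq a-2k$. So all $v_i$ are regular, except that $v_1$ may have a simple pole when $a$ is odd. Replace $q^2$ by $\pi_{2k}$ and keep the $v_i$. This gives at most $a$ simple poles, each of rank one.

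In the orthogonal cases $h^0\leq1$, and $a=2k$ by Lemma \ref{l:artin}. For $\SO_{2n+1}$ we get $2i-1-\ord v_i\leq\wt(D_q)=h^0\leq1$, so all $v_i$ are regular. For $\SO_{2n}$, the vector $e_1$ is killed by $(\pa-v_n'/v_n)D_q^{\SO_{2n-1}}\pm v_n^2$, which has weight $h^0\leq1$. The top part of the first summand has positive order, so again nothing cancels, and all $v_i$ are regular. In both cases replace $q$ by $\pi_k$. This gives $k$ simple poles of rank two.

\emph{An isotropic horizontal section.} We can arrange \eqref{e:levi} with $b=0$. Then, with $\nabla'=\pa+A'$,
\[\nabla e_1=u\xi,\qquad\nabla w=\nabla'w\pm u(\xi,w)e_{-1}\quad(w\in W'\otimes\cK),\qquad\nabla e_{-1}=0.\]
Here $u\in\cK^\times$ and $\xi=e_2$. For $\SO_4$, parity $0$ lets us arrange this with $\xi=e_0$. The vector $\xi$ is cyclic for $\nabla'$, because $e_1$ is cyclic for $\nabla$. There are two possibilities.
\begin{enumerate}
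\item[(I)] $u\xi$ is not in the image of $\nabla'$. Then a horizontal section of $\nabla$ has no $e_1$-component. Its $W'$-component is a horizontal $w$ with $\Res u(\xi,w)=0$, which is a nontrivial condition by (C1). So $h^0(\nabla)=h^0(\nabla')$ and $a=a(\nabla')+2$.
\item[(II)] $u\xi=\nabla'w$. Then $e_1-w$ and $e_{-1}$ span a nondegenerate subconnection whose complement is isomorphic to $\nabla'$, and $\nabla(e_1-w)=\pm(\nabla'w,w)e_{-1}$. Put $\gamma=\Res(\nabla'w,w)$, which always vanishes in the orthogonal case. If $\gamma=0$, this plane is trivial and $a=a(\nabla')$. Otherwise $a=a(\nabla')+1$.
\end{enumerate}

By induction $A'$ has a suitable family $\mathbf A'$, with a set $\Sigma$ of $p$ points. We shall lift $u$ to $\mathbf u\in\cA$. Choose a new point $x_0\in sR\setminus\Sigma$. For $c\in\cK$ and large $j$, put
\[\tilde c=c\,t^j\prod_{x\in\Sigma}(t-x)^j\big/(t-x_0)^{j(p+1)}.\]
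This function lifts $c$, has no pole except at $x_0$, and vanishes along $\Sigma$ to as high an order as we wish.

In case (I) take $\mathbf u=\tilde u$. At $x\in\Sigma$, (C2) shows that $\mathbf u\xi=\nabla'w_x$ with $w_x$ vanishing to high order. By (II), the local connection is that of $\mathbf A'_x$ plus a trivial plane. At $x_0$ the matrix $\mathbf A'$ is regular. So the local connection there is unipotent, of conductor at most $2$ by (I) and (II), and it is elementary by (C4). There are no other poles.

In case (II), expand vectors in the basis $(\nabla')^i\xi$ of $W'\otimes\cA$. The equation $\nabla'\mathbf w\in\cA\xi$ determines all coordinates of $\mathbf w$ from the last one, which is arbitrary. So its solutions are $Q(c)$ with $c\in\cA$, for a vector valued differential operator $Q$. Before choosing $x_0$, enlarge $\Sigma$ to contain the poles of $Q$. Write $w=Q(c)|_{s=0}$ with $c\in\cK$. Put $\mathbf w=Q(\tilde c)$, and define $\mathbf u$ by $\nabla'\mathbf w=\mathbf u\xi$.

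Now (II) holds at every point, and the local residue $\gamma$ vanishes except perhaps at $x_0$. So the total rank grows by at most one, and it does not grow in the orthogonal case.

It remains to treat the symplectic case with $\gamma=0$ at $s=0$. The function $(\xi,Q(c_1))$ is a fixed nonzero multiple of $c_1$. So we can choose $c_1\in\cK$ with $\Res(\nabla'w,Q(c_1))\neq0$ at $s=0$. Replace $\tilde c$ by $\tilde c+\tau\tilde c_1$. The residue at $x_0$ equals the total residue, which is a quadratic polynomial in $\tau$ over $R$. Modulo $s$ it has a simple root at $\tau=0$. By Hensel's lemma it has a root $\tau\in sR$, and for this choice the total rank does not grow.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proof}
\subsubsection{Orthogonal and symplectic groups}
Suppose that $(\chi,0)$ occurs at level $m$, and take the family of Corollary \ref{c:spec}(c). Its local connection at $ls$ is given by \eqref{e:A} with $q=(t-ls)^{m^{(l)}/2}$ and regular $v_i$, since that matrix has the required parity. Its pole length is $m^{(l)}$. Lemma \ref{l:semi} gives $a(\nabla_\chi)\leq m$.

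Conversely, let $m\geq a(\nabla_\chi)$ be a level, and take the family of Proposition \ref{p:unfold}. By Proposition \ref{p:elem}, each local member occurs at the level equal to its rank. This rank is indeed a level, as it is even when $\cG$ is orthogonal. Add regular points carrying basic levels until the total is $m$. Proposition \ref{p:elem} applies at these points too. By Corollary \ref{c:spec}(b), $(\chi,0)$ occurs at level $m$.

Finally, $a(\nabla_\chi)$ is itself a level, by Lemma \ref{l:artin}. This proves Theorem \ref{t:main}. \qed

\subsubsection{The general linear group}
Put $j_l=\#\{i:m_i\geq l\}$. Then $m$ is the sum of the basic levels $(1^{j_l},0^{n-j_l})$ for $1\leq l\leq m_1$.

Suppose that $\chi$ occurs at level $m$, and take the family of Corollary \ref{c:spec}(c). At $ls$ it is regular singular, and its companion matrix has pole length at most $j_l$. By Lemma \ref{l:artin} and (C4), in a suitable basis it has a simple pole of rank at most $j_l$.

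For $1\leq c\leq m_1$, add to the connection the scalar $\tau/\pi_c$, with $\tau\in\C$ general. The special member is twisted by $\tau/t^c$. It then has slopes $\max(s_i,c-1)$ and no horizontal sections. Lemma \ref{l:semi} gives
\[\sum_k\max(\nu_k,c)\leq nc+\sum_{l>c}j_l=\sum_k\max(m_k,c).\]
Without a twist we get the same inequality for $c=0$. Taking $c=m_i$, we find
\[\nu_1+\dots+\nu_i\leq ic+\sum_k\max(\nu_k-c,0)\leq ic+\sum_k\max(m_k-c,0)=m_1+\dots+m_i.\]

Conversely, assume these inequalities. Write $L=L_0P$, where $P$ is monic of order $r$ and has the same kernel in $\cK$ as $L$. By (C2) we can choose $k$ with $t^k\cO\subset P\cK$. The operator $t^{-k}L_0t^k=\pa^{n-r}+\sum b_i\pa^{n-r-i}$ has slopes $s_1,\dots,s_{n-r}$. So $t^{\mu_i}b_i$ is regular, by (C3). Put
\[\mathbf L=t^k\Big(\pa^{n-r}+\sum_i\frac{t^{\mu_i}b_i}{\pi_{m_1}\cdots\pi_{m_i}}\,\pa^{n-r-i}\Big)t^{-k}P.\]
Its special member is $L$. At $t=0$ the operator in brackets is regular, so it has $n-r$ independent regular solutions. By the choice of $k$, the operator $\mathbf L$ has $n$ independent solutions in $\F(\!(t)\!)$. Hence its local member at $0$ occurs at level $0$.

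At $t=ls$, the operator $\mathbf L$ is Fuchsian and $(t-ls)^{j_l}\mathbf L$ is regular. By Proposition \ref{p:basic} and Corollary \ref{c:spec}(a), this local member occurs at level $(1^{j_l},0^{n-j_l})$. Corollary \ref{c:spec}(b) now shows that $\chi$ occurs at level $m$. This proves Theorem \ref{t:gl}. \qed

\end{document}
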